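\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\renewcommand{\labelenumi}{(\roman{enumi})}
\newcommand{\eps}{\varepsilon}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Bin}{\mathrm{Bin}}

\title{A Short Proof of the Total Acquisition Threshold for Random Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In the total acquisition process, every vertex of a graph starts with one unit of weight, and a vertex may hand all of its weight to a neighbour that is at least as heavy. Bal, Bennett, Dudek, and Pra\l{}at proved that if $p\ge (1+\eps)\frac{\log_2 n}{n}$, then with high probability the whole weight of $\G(n,p)$ can be gathered on one vertex.

We give a short proof of this theorem. It uses an explicit tree with only $o(n)$ vertices, whose root can collect arbitrary weights, up to a given capacity, from certain of its leaves. The tree is embedded greedily, and the other vertices are attached to it greedily. The only outside tool is the Chernoff bound.
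\end{abstract}

\maketitle

\section{Introduction}

Acquisition is a model for collecting information at one node of a network when a smaller holding must always be merged into a larger one. Place weight 1 on each vertex of a graph $G$. In a \textbf{total acquisition move}, a vertex passes its entire weight to a neighbour whose current weight is no smaller than its own. The \textbf{total acquisition number} $a_t(G)$ is the least number of vertices that can be left with positive weight by a sequence of such moves.

The parameter is due to Lampert and Slater~\cite{LS}. Deciding whether $a_t(G)=1$ is NP-complete, by a result of Slater and Wang~\cite{SW}. LeSaulnier, Prince, Wenger, West, and Worah~\cite{LPWWW} characterized the trees with $a_t=1$, and asked how dense the binomial random graph $\G(n,p)$ must be to have this property. The answer is the main theorem of Bal, Bennett, Dudek, and Pra\l{}at~\cite{BBDP}, for which we give a new proof.

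\begin{theorem}[\cite{BBDP}]\label{mainthm}
Let $\eps>0$ be fixed and let $p=p(n)\ge(1+\eps)\frac{\log_2 n}{n}$. Then $a_t(\G(n,p))=1$ with high probability.
\end{theorem}

The base 2 appears because a move at most doubles the weight of the receiving vertex. A separate theorem in~\cite{BBDP} shows that $1+\eps$ cannot be replaced by $1-\eps$. Later papers treat random geometric graphs~\cite{IMP}, randomly weighted paths~\cite{GKKPZ}, and moves of one unit at a time in $\G(n,p)$~\cite{GKP}. We know of no proof of Theorem~\ref{mainthm} other than the original one.

\bigskip

That proof embeds a tree on $(\frac45+o(1))n$ vertices and attaches the remaining vertices by Hall's theorem. Because the tree uses up most of the graph, its upper and lower levels need different degrees. Its size is governed by a nonlinear recurrence, and several lemmas are devoted to estimating this recurrence and perturbing the degrees until the size is right.

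Our tree has only $o(n)$ vertices. To compensate, some of its leaves can accept any load up to order $\log n$. One rule then serves for all levels, the size of the tree has a closed form, and almost the whole graph is still available after the embedding, so that a greedy matching finishes the proof.

We keep the overall plan of~\cite{BBDP}, a tree followed by a matching, and two of its devices. First, a vertex builds up weight by doubling and then takes in many children of equal capacity, with the doubling parts making up a negligible share of the total. Second, vertices that turn out to have too few neighbours are used as leaves. No result of~\cite{BBDP} is assumed.

\subsection{Notation and Conventions}
In $\G(n,p)$, each pair from a set of $n$ vertices is an edge with probability $p$, independently of the other pairs. To \textbf{expose} a pair is to check whether it is an edge. Asymptotic notation refers to $n\to\infty$, and $n$ is assumed large. We write \textbf{w.h.p.}\ (with high probability) for ``with probability $1-o(1)$''. The symbol $\log$ without a base is the natural logarithm. In a rooted tree $T$, a \textbf{leaf} is a vertex without children, all other vertices are \textbf{internal}, and $|T|$ is the number of vertices.

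The following form of the Chernoff bound is Theorem~2.1 of~\cite{JLR}.

\begin{theorem}[\textbf{Chernoff Bound}]
Let $X$ be a binomial random variable with mean $\mu>0$, and let $s\ge0$. Then
\[
\Pr[X\le\mu-s]\le\exp\left(-\frac{s^2}{2\mu}\right)
\quad\text{and}\quad
\Pr[X\ge\mu+s]\le\exp\left(-\frac{s^2}{2(\mu+s/3)}\right).
\]
\end{theorem}

Section~\ref{sec:tree} constructs the tree and involves no probability. Section~\ref{sec:main} proves Theorem~\ref{mainthm}, and Section~\ref{sec:conclusion} records what the argument gives when $\eps$ tends to zero.

\section{Setting the stage for Theorem~\ref{mainthm}}\label{sec:tree}

The tree has to overcome two problems.

\textbf{Problem~1:} The root must reach weight of order $n$, while no vertex may have many more than $\log_2 n$ children. In addition, every internal vertex needs spare leaves, where we can put vertices of low degree.

\textbf{Problem~2:} Almost all of the weight will arrive from outside the tree, and we will not know in advance how it is distributed.

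\bigskip

Fix integers $K>b\ge1$. Problem~1 is solved by a variant of the binomial tree. It is built with the joining operation used in~\cite{LPWWW} to describe trees with $a_t=1$.

\begin{lemma}\label{lem:halving}
For every integer $u>b$ there is a rooted tree $H_u$ on $u$ vertices with the following properties.
\begin{enumerate}
\item Each internal vertex has at most $2b+\lceil\log_2u\rceil$ children, and at least $b$ of them are leaves.
\item If all vertices have weight $1$, then the root can acquire all the weight.
\end{enumerate}
\end{lemma}

\begin{proof}
For $u\le2b+1$, take a star rooted at its centre. For $u\ge 2b+2$, take disjoint copies of $H_{\lceil u/2\rceil}$ and $H_{\lfloor u/2\rfloor}$, and make the root of the second a child of the root of the first. Part~(i) follows by induction, since $\lceil\log_2\lceil u/2\rceil\rceil+1=\lceil\log_2u\rceil$. For~(ii), gather the weight of each copy on its own root, and then move the weight $\lfloor u/2\rfloor$ onto the weight $\lceil u/2\rceil$.
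\end{proof}

For Problem~2, we give each vertex of a $b$-ary tree, apart from the leaves, a private tree $H_u$ that makes it heavy enough to accept whatever its $b$ children bring.

\begin{definition}\label{def:tree}
Let $T_0$ be a single vertex, called a \textbf{port}. To form $T_{i+1}$, take a copy of $H_{K(b+1)^i}$ and $b$ copies of $T_i$, all disjoint. The root of $T_{i+1}$ is the root of $H_{K(b+1)^i}$, and the roots of the copies of $T_i$ are added to its children. The ports of $T_{i+1}$ are the ports of these $b$ copies.
\end{definition}

\begin{lemma}\label{lem:ports}
The following hold for every $i\ge0$.
\begin{enumerate}
\item $T_i$ has $b^i$ ports, all of them leaves, and $K\big((b+1)^i-b^i\big)$ other vertices.
\item Each internal vertex of $T_i$ has at most $3b+\lceil\log_2|T_i|\rceil$ children, and at least $b$ of them are leaves that are not ports.
\item If every port has weight between $1$ and $K$, and every other vertex has weight $1$, then the root of $T_i$ can acquire all the weight.
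\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $i$, the case $i=0$ being clear. Part~(i) follows from
\[
K(b+1)^i+bK\big((b+1)^i-b^i\big)=K\big((b+1)^{i+1}-b^{i+1}\big),
\]
and part~(ii) from Lemma~\ref{lem:halving}(i).

For~(iii), consider $T_{i+1}$. By~(i), each copy of $T_i$ carries total weight at most $K(b+1)^i$, and by induction this can be gathered on the root of the copy. The root of $T_{i+1}$ first acquires weight $K(b+1)^i$ from $H_{K(b+1)^i}$, by Lemma~\ref{lem:halving}(ii). It can then take the weights of the $b$ copies, one after another.
\end{proof}

The ports of $T_h$ can hold a total weight of $Kb^h$. If $h=o(b)$, then $(b+1)^h=(1+o(1))b^h$, so the number of other vertices is only $o(Kb^h)$. This is why a tree on $o(n)$ vertices will be able to absorb the whole graph.

\section{Proof of Theorem~\ref{mainthm}}\label{sec:main}

Adding edges cannot increase $a_t$, so we may assume that $0<\eps\le1$ and $np=(1+\eps)\log_2n$. Put
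\[
K=\lceil6np\rceil+1\qquad\text{and}\qquad D=\left(1+\frac\eps2\right)\log_2n .
\]
We begin by choosing the tree.

\begin{lemma}\label{lem:size}
There are integers $h\ge1$ and $b=\Theta(\log n)$, with $b<K$, such that the tree $T=T_h$ has $o(n)$ vertices, at least $3/p$ ports, and no vertex with more than $D$ children.
\end{lemma}

\begin{proof}
Let
\[
m=\frac3p,\qquad y=\frac\eps7\log_2n,\qquad h=\left\lceil\frac{\log m}{\log y}\right\rceil,\qquad x=m^{1/h},\qquad b=\lceil x\rceil .
\]
Then $h=(1+o(1))\frac{\log n}{\log\log n}$ and $y^{1-1/h}<x\le y$. Since $y^{1/h}\to1$, both $x$ and $b$ are $(1+o(1))y$. In particular $b<K$ and $h=o(x)$, so
\[
m\le b^h\le(b+1)^h\le(x+2)^h\le m\,e^{2h/x}=(1+o(1))m .
\]
By Lemma~\ref{lem:ports}(i), there are at least $m$ ports and $|T|=O(m)+o(Km)=o(n)$. By Lemma~\ref{lem:ports}(ii), each vertex has at most $3b+\log_2n\le D$ children.
\end{proof}

Next we find $T$ in $\G(n,p)$. Given a copy of $T$, write $L$ for its set of ports and $U$ for the set of vertices outside it.

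\begin{lemma}\label{lem:embed}
There is a procedure that exposes pairs one after another and w.h.p.\ finds a copy of $T$ in $\G(n,p)$ without exposing any pair inside $L\cup U$.
\end{lemma}

\begin{proof}
Fix a vertex $v_0$. During the procedure $U$ denotes the set of unused vertices, initially all except $v_0$. Let $t$ be an internal vertex of $T$, with $c(t)$ children. To \textbf{test} a vertex $v\notin U$ for $t$, expose all pairs between $v$ and $U$. If $v$ has fewer than $c(t)$ neighbours in $U$, the test fails. Otherwise we map $t$ to $v$, choose a set $C(t)$ of $c(t)$ of these neighbours, and remove $C(t)$ from $U$.

First test $v_0$ for the root, and abort if the test fails. Then process the internal vertices $t$ of $T$, parents before children, as follows. Test the members of $C(t)$ one at a time, each for an internal child of $t$ that is not yet mapped, until all internal children of $t$ are mapped. Abort if $b$ of these tests fail. By Lemma~\ref{lem:ports}(ii), at least $b$ children of $t$ are leaves that are not ports. Hence we do not run out of vertices to test, and if we do not abort, we can use the vertices that failed as such leaves. The untested members of $C(t)$ become the remaining leaf children of $t$.

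If the procedure never aborts, it produces a copy of $T$ whose complement is $U$. Every exposed pair contains a tested vertex, and no vertex of $L\cup U$ has been tested.

It remains to bound the probability of aborting. No vertex is tested twice, and $U$ never contains a tested vertex, so each test exposes only new pairs. Also, $|U|\ge n-|T|$ at all times. Thus, conditionally on the past, a test fails with probability at most
\[
q=\Pr\big[\Bin(n-|T|,p)<D\big].
\]
This binomial variable has mean $(1+\eps-o(1))\log_2n$, so $q=o(1)$ by the Chernoff bound. At most $D$ tests are made in a given set $C(t)$, so the probability that $b$ of them fail is at most $2^Dq^b\le n^2q^b$. The procedure therefore aborts with probability at most $q+n^3q^b$. This is $o(1)$, because $q=o(1)$ and $b=\Theta(\log n)$.
\end{proof}

Finally, we bring the weight of $U$ to the ports.

\begin{lemma}\label{lem:absorb}
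W.h.p.\ the procedure succeeds and all the weight of $U$ can be moved onto $L$, by moves inside $L\cup U$, so that every port ends with weight between $1$ and $K$.
\end{lemma}

\begin{proof}
Condition on any successful run of the procedure. Then $|U|=(1-o(1))n$ and $3/p\le|L|=o(n)$, and the pairs inside $L\cup U$ are still edges independently with probability $p$.

Expose the pairs between $L$ and $U$, and let $R$ be the set of vertices of $U$ with no neighbour in $L$. The variable $|R|$ is binomial with mean $|U|(1-p)^{|L|}\le e^{-3}n<n/20$, so w.h.p.\ $|R|\le n/10$. Assign each vertex of $U\setminus R$ to an adjacent port. For each port that is assigned any vertices, set one of them aside. (A similar precaution is taken in~\cite{GKP}.) Let $B$ consist of the assigned vertices that are not set aside. Then
\[
|B|-|R|\ge|U|-|L|-2|R|\ge\tfrac34n .
\]

No pair inside $U$ has been exposed yet. Take the vertices of $R$ in turn, expose their pairs to $B$, and match each one to a neighbour in $B$ that is still unmatched. At least $3n/4$ vertices of $B$ are unmatched at every step, so the probability of ever getting stuck is at most
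\[
n(1-p)^{3n/4}\le n^{1-3/(4\log2)}=o(1),
\]
since $4\log2<3$.

Now move the weight of each vertex of $R$ to its partner in $B$. Each port that has assigned vertices first takes the unit weight of the one set aside, and so reaches weight~2. It can then take the weights of the others, as each is at most~2.

Every port ends with weight between $1$ and $1+2\Delta$, where $\Delta$ is the maximum degree of the graph. Without any conditioning, the Chernoff bound gives $\Pr[\Delta\ge3np]\le ne^{-np}=o(1)$. Hence w.h.p.\ $1+2\Delta\le K$.
\end{proof}

After the moves of Lemma~\ref{lem:absorb}, all the weight lies on the copy of $T$. The ports have weights between $1$ and $K$, and the other vertices of the copy still have weight~1. By Lemma~\ref{lem:ports}(iii), the root can acquire everything. This proves Theorem~\ref{mainthm}. \qed

\section{Concluding Remarks}\label{sec:conclusion}

The behaviour of $a_t(\G(n,p))$ when $np=(1+o(1))\log_2n$ is posed as an open problem in~\cite{BBDP}. Our argument reaches a little way into this range: Theorem~\ref{mainthm} remains true for any $\eps=\eps(n)\le1$ with $\eps\sqrt{\log\log n}\to\infty$. Indeed, the choices in Lemma~\ref{lem:size} then give $b=\Theta(\eps\log n)$ and
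\[
|T|=O\left(m+\frac{Kmh}{b}\right)=O\left(\frac{n}{\eps\log\log n}\right)=o(\eps n).
\]
In Lemma~\ref{lem:embed}, the Chernoff bound now yields $q\le\exp(-\Omega(\eps^2\log n))$, so that again $q+n^3q^b=o(1)$. The proof of Lemma~\ref{lem:absorb} is unchanged. We have not determined the location or the width of the critical window more precisely.

\end{document}
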